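\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\rO}{r_{\Omega}}
\newcommand{\sumi}{\sum_{i=1}^{m_1}}
\newcommand{\sumj}{\sum_{j=1}^{m_2}}

\title[Volume-surface systems: a short proof]{Volume-surface systems with
sub-quadratic intermediate sums: A short proof of global existence and
boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Yang and Tang on global existence and
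boundedness for mass controlled volume-surface reaction-diffusion systems. The
original argument combines Moser iteration, $L^p$-energy functions and duality.
We replace these by Duhamel's formula and one estimate for the scalar heat
equation: up to a logarithm, a Morrey norm of the positive part of the source
controls both its negative part and the supremum of a non-negative solution.
The estimate treats volume and surface components alike, and its constant does
not depend on time. The proof also gives more: in every dimension, the
intermediate sums may have any order below $2$ in the volume and on the surface,
and any order below $3/2$ in the boundary flux.
\end{abstract}

\maketitle

\noindent{\small\textbf{Classification AMS 2010:} 35A01, 35K57, 35K58, 35B45.}

\noindent{\small\textbf{Keywords:} Volume-surface reaction-diffusion systems;
Global existence; Intermediate sum condition; Heat kernel; Morrey norms.}

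\section{Introduction and main results}

In many models from cell biology and surface chemistry, some species diffuse
inside a domain, others diffuse along its boundary, and the two groups react
where they meet. Such models usually preserve non-negativity and control the
total mass, but these properties do not by themselves bound the concentrations.
Yang and Tang \cite{YT} obtained global classical solutions under an additional
triangular condition on the reactions, which allows sub-quadratic growth on the
surface. This paper gives a simpler proof of their theorem, for a larger range
of exponents.

\subsection{Problem setting and state of the art}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain whose boundary
$M=\pa\Omega$ is of class $C^{2+\delta}$ for some $\delta>0$, with outward unit
normal $\nu$ and Laplace--Beltrami operator $\Delta_M$. The unknowns
$u=(u_1,\dots,u_{m_1})$ and $v=(v_1,\dots,v_{m_2})$ solve
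\begin{equation}\label{System}
\left\{
\begin{aligned}
\pa_tu_i&=d_i\Delta u_i+F_i(u) &&\text{in }\Omega\times(0,T),\\
d_i\pa_\nu u_i&=G_i(u,v) &&\text{on }M\times(0,T),\\
\pa_tv_j&=\delta_j\Delta_Mv_j+H_j(u,v) &&\text{on }M\times(0,T),\\
u(\cdot,0)&=u_0,\quad v(\cdot,0)=v_0,
\end{aligned}
\right.
\end{equation}
with constants $d_i,\delta_j>0$. Put $|u|=\sum_iu_i$ and $|v|=\sum_jv_j$. The
following hypotheses are imposed for $u\in\R_+^{m_1}$ and $v\in\R_+^{m_2}$.

\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} (Local Lipschitz continuity) All $F_i$, $G_i$, $H_j$ are locally
Lipschitz.

\item\label{A2} (Quasi-positivity) If $u_i=0$, then $F_i(u)\ge0$ and
$G_i(u,v)\ge0$. If $v_j=0$, then $H_j(u,v)\ge0$.

\item\label{A3} (Mass control) For some $\alpha_i,\beta_j>0$, $L\in\R$ and
$K\ge0$,
\[
\sumi\alpha_iF_i\le L|u|+K,\qquad
\max\Big\{\sumi\alpha_iG_i,\ \sumj\beta_jH_j\Big\}\le L(|u|+|v|)+K .
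\]
Passing to the unknowns $\alpha_iu_i$, $\beta_jv_j$ preserves all five
hypotheses, the exponents in them, the value of $K$ and the sign of $L$. We
therefore take $\alpha_i=\beta_j=1$.

\item\label{A4} (Intermediate sum condition) For some $K_1\ge0$ and some lower
triangular matrix $A=(a_{kl})$ of size $m_1+m_2$ with $a_{kl}\ge0$ and
$a_{kk}>0$,
\[
A\begin{bmatrix}F\\ \vec0_{m_2}\end{bmatrix}
\le K_1\Big(\sumi u_i^{\rO}+1\Big)\vec1_{m_1+m_2},\qquad
A\begin{bmatrix}G\\ H\end{bmatrix}
\le K_1\begin{bmatrix}(|u|^{r_M}+|v|^{r_M}+1)\,\vec1_{m_1}\\
(|u|^{\mu_M}+|v|^{\mu_M}+1)\,\vec1_{m_2}\end{bmatrix}.
\]
Here $\vec0_m,\vec1_m\in\R^m$ have all entries $0$ and $1$, and the inequalities
are read row by row. Thus a species may be produced at a high rate, provided
that earlier species are consumed in exchange.

\item\label{A5} (Polynomial bound) For some $K_2,r>0$ and all $i,j$,
\[
F_i\le K_2(|u|^r+1),\qquad G_i,\,H_j\le K_2(|u|^r+|v|^r+1).
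\]
The exponent $r$ is arbitrary.
\end{enumerate}

Even without surface species, mass control does not exclude blow-up \cite{PS};
see the survey \cite{Pie}. For systems in a domain, Morgan \cite{Mor89,Mor90}
treated intermediate sums by duality, reaching sub-quadratic orders through
pointwise bounds on $\int_0^tu_i\,ds$. For \eqref{System}, Sharma and Morgan
\cite{SM} developed the local theory and obtained global solutions under linear
upper bounds. Morgan and Tang \cite{MT} combined $L^p$-energy functions in the
volume with duality on the surface to cover
\begin{equation}\label{old}
1\le\rO<1+\frac2n,\qquad 1\le r_M<1+\frac1n
\end{equation}
and $1\le\mu_M\le1+\frac4{n+1}$; see also \cite{AB}. Yang and Tang
\cite[Theorem 1.1]{YT} reached $1\le\mu_M<2$ for $n\ge4$, still under
\eqref{old}. They bound the time integrals of the solution by two Moser
iterations, and insert these bounds into the energy and duality estimates of
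\cite{MT}. For the uniform bound, they repeat the argument with cut-off
functions in time.

\subsection{Main result and key ideas}

\begin{theorem}\label{Main}
Let $n\ge2$, and let \eqref{A1}--\eqref{A5} hold with
\begin{equation}\label{Growth}
1\le\rO<2,\qquad 1\le r_M<\frac32,\qquad 1\le\mu_M<2 .
\end{equation}
Let $(u_0,v_0)\in W^{2,p}(\Omega)^{m_1}\times W^{2,p}(M)^{m_2}$, $p>n$, be
non-negative and satisfy $d_i\pa_\nu u_{i,0}=G_i(u_0,v_0)$ on $M$ for all $i$.
Then \eqref{System} has a unique global classical solution. If $L<0$ or $L=K=0$
in \eqref{A3}, then also
\[
\sup_{t\ge0}\Big(\sumi\|u_i(t)\|_{L^\infty(\Omega)}
+\sumj\|v_j(t)\|_{L^\infty(M)}\Big)<\infty .
\]
\end{theorem}

\begin{remark}\hfill
\begin{itemize}
\item The range \eqref{Growth} contains \eqref{old} for every $n\ge2$. In
\cite{YT} the right-hand sides of \eqref{A3} are printed as $L(|u|+1)$ and
$L(|u|+|v|+1)$. That form implies ours with the same $L$ and with
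$K=\max\{L,0\}$. Hence Theorem \ref{Main} contains both assertions of
\cite[Theorem 1.1]{YT}.
\item As in \cite{YT}, the sums of the $G_i$ and of the $H_j$ are controlled
separately. The weaker hypothesis of \cite{MT}, which controls only their total,
is not treated here.
\end{itemize}
\end{remark}

We estimate the supremum $N$ of the solution directly, in three steps.

\begin{itemize}
\item Step 1: The time integrals of the solution, taken with an exponential
weight, satisfy linear elliptic inequalities. They are therefore bounded
pointwise by the mass (Lemma \ref{Lem:time}).

\item Step 2: For a non-negative solution of a scalar heat equation, a Morrey
norm of the production term controls the supremum of the solution and the same
norm of the consumption term, up to a logarithm (Lemma \ref{Lem:scalar}).

\item Step 3: By Step 1, the right-hand sides in \eqref{A4} have Morrey norms at
most $CN^\theta$ with $\theta<1$. Applying Step 2 to one component after another
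gives $N\le CN^\theta(\log N)^{m_1+m_2}$. So the solution is bounded whenever
its mass is bounded (Lemma \ref{Lem:bounded}), and both assertions of the
theorem follow.
\end{itemize}

Apart from local existence, we quote only Duhamel's formula and the classical
Gaussian upper bound for the heat kernel.

Several of these ideas have precedents. The use of time integrals is taken from
\cite{Mor89,Mor90,YT}. Bounding consumption by production is the standard
$L^1$-estimate for triangular systems \cite{Pie}, which we localize. Closing a
sublinear inequality for the supremum is familiar from quadratic systems
\cite{FMT}. Heat kernel arguments for two species appear in \cite{HLV,KK}, and
parabolic BMO estimates in \cite{LRR,Wang}; the Morrey norm used below is known
to give BMO bounds \cite{LY}. The result closest to Step 2 is the logarithmic
potential estimate of Douaifia and Abdelmalek \cite[Theorem 2.3]{DA}, proved by
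a dyadic splitting in time like ours. It compares two heat potentials on a
convex domain by means of two-sided kernel bounds. Passing through a Morrey norm
requires only upper bounds, and it carries information from the volume to the
surface.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{Sec:pre} collects the
local theory and the facts on heat kernels. Section \ref{Sec:global} carries out
the three steps and proves global existence. Section \ref{Sec:uniform} deduces
the uniform bound.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item The letter $X$ stands for $\Ob$ or $M$. Correspondingly, $n_X$ is $n$ or
$n-1$, $\Delta_X$ is $\Delta$ or $\Delta_M$, and $\pa X$ is $M$ or empty.
\item A \emph{source} is a pair $\sigma=(f,g)$ of continuous functions on
$\Ob\times[0,T]$ and $M\times[0,T]$. We write
\[
\langle\sigma(s),\phi\rangle=\int_\Omega f(\cdot,s)\phi+\int_Mg(\cdot,s)\phi,
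\qquad \sigma^\pm=(f^\pm,g^\pm),
\]
so that $\sigma=\sigma^+-\sigma^-$. Inequalities between sources hold entrywise,
and $\sigma\le B$ means $f\le B$ and $g\le B$.
\item Constants $C$ may change from line to line. They may depend on $\Omega$,
on the system and on the initial data, but not on $t$ or $T$.
\end{itemize}

\section{Preliminaries}\label{Sec:pre}

We start from the same local result as \cite{MT,YT}.

\begin{theorem}[{\cite{SM}, Theorem 3.2}]\label{Local}
Assume \eqref{A1}, \eqref{A2}, and let $(u_0,v_0)$ be as in Theorem \ref{Main}.
Then \eqref{System} has a unique classical solution on a maximal interval
$[0,\Tm)$, and this solution is non-negative. If $\Tm<\infty$, it is unbounded.
\end{theorem}

Here classical means that $u$ and $v$ are continuous on $\Ob\times[0,\Tm)$ and
$M\times[0,\Tm)$, and that for positive times $u$ is $C^{1,0}$ on $\Ob$ and
$C^{2,1}$ in $\Omega$, while $v$ is $C^{2,1}$ on $M$. Moving the origin of time
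slightly forward, we may assume this regularity up to $t=0$.

Each component of $(u,v)$ solves a scalar problem with a coefficient $D>0$ and a
source $\sigma=(f,g)$:
\begin{equation}\label{Scalar}
\begin{aligned}
X=\Ob:&\qquad \pa_tw-D\Delta w=f\ \text{ in }\Omega,
&&D\pa_\nu w=g\ \text{ on }M;\\
X=M:&\qquad \pa_tw-D\Delta_Mw=g\ \text{ on }M, &&f=0 .
\end{aligned}
\end{equation}
Solutions of \eqref{Scalar} are always understood to have the regularity just
described. For $\phi\in C^2(\R^n)$ and $I=[t_1,t_2]$, Green's formula applied to
$\int_Iw\,ds$ gives
\begin{equation}\label{Balance}
\int_I\langle\sigma,\phi\rangle\,ds
=\int_X\big(w(t_2)-w(t_1)\big)\phi
-D\int_I\!\int_Xw\,\Delta_X\phi+D\int_I\!\int_{\pa X}w\,\pa_\nu\phi .
\end{equation}

Let $P_X(t,x,y)$ be the heat kernel of $\Delta_X$, with the Neumann condition
when $X=\Ob$. It satisfies $\int_XP_X(t,x,y)\,dy=1$ and, for some $c>0$,
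\begin{equation}\label{Gauss}
0\le P_X(t,x,y)\le C\max\{1,t^{-n_X/2}\}\,e^{-c|x-y|^2/t}
\qquad(t>0,\ x,y\in X).
\end{equation}
See \cite[Theorem 3.2.9]{Dav} for $\Ob$, and \cite{Sal} for each component of
the compact manifold $M$, on which the geodesic distance is at least $|x-y|$.
For $x\in X$ and $0\le t_0<t$, a solution of \eqref{Scalar} is given by
Duhamel's formula
\begin{equation}\label{Duhamel}
w(x,t)=\int_XP_X(D(t-t_0),x,y)\,w(y,t_0)\,dy
+\int_{t_0}^t\big\langle\sigma(s),P_X(D(t-s),x,\cdot)\big\rangle\,ds .
\end{equation}
As usual, this follows by testing the equation with
$P_X(D(t-s)+\varepsilon,x,\cdot)$ and letting $\varepsilon\to0$; for the
boundary term compare \cite[Section 2.2]{YZ}.

We localize at a point $x\in\Ob$ and a scale $0<\rho\le1$ by means of the weight
\[
\phi_{x,\rho}(y)=\Big(1+\frac{|x-y|^2}{\rho^2}\Big)^{-n},\qquad y\in\R^n .
\]

\begin{lemma}\label{Lem:weight}
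With constants depending only on $\Omega$ and $D$, the function
$\phi=\phi_{x,\rho}$ satisfies
\begin{equation}\label{Weight}
\int_\Omega\phi\le C\rho^n,\qquad \int_M\phi\le C\rho^{n-1},\qquad
\rho|\nabla\phi|+\rho^2|\Delta_X\phi|\le C\phi\ \text{ on }X .
\end{equation}
If $x\in X$, then
\begin{equation}\label{Kernel}
P_X(D\tau,x,\cdot)\le C\rho^{-n_X}\phi\qquad
\text{for }\rho^2/4\le\tau\le\rho^2 .
\end{equation}
If moreover the source in \eqref{Scalar} satisfies $\sigma\le B$ with $B\ge0$,
then
\begin{equation}\label{Short}
\int_{t_0}^t\big\langle\sigma(s),P_X(D(t-s),x,\cdot)\big\rangle\,ds
\le CB\sqrt{t-t_0}\qquad\text{for }0\le t-t_0\le1 .
\end{equation}
\end{lemma}

\begin{proof}
A ball of radius $R$ has volume $CR^n$ and meets $M$ in a set of area at most
$CR^{n-1}$. Summing over dyadic annuli around $x$ gives the two integral bounds.
Differentiation gives $\rho|\nabla\phi|+\rho^2|\nabla^2\phi|\le C\phi$, and
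$|\Delta_M\phi|\le C(|\nabla^2\phi|+|\nabla\phi|)$ because $M$ is compact and
$C^2$. This proves \eqref{Weight}. The bound \eqref{Kernel} follows from
\eqref{Gauss}, since $e^{-c\xi/D}\le C(1+\xi)^{-n}$ for $\xi\ge0$. Finally, by
\eqref{Weight} and \eqref{Kernel} with $\rho=\sqrt{t-s}$, the integrand in
\eqref{Short} is at most $CB(t-s)^{-1/2}$.
\end{proof}

\section{Global existence}\label{Sec:global}

From now on the hypotheses of Theorem \ref{Main} are in force, $(u,v)$ is the
maximal solution, and
\[
\mass(t)=\int_\Omega|u(t)|+\int_M|v(t)|
\]
is its mass.

\subsection{Bounds for time integrals of solutions}

\begin{lemma}\label{Lem:time}
For all $0<t<\Tm$,
\[
\sup_{x\in\Ob}\int_0^te^{s-t}|u(x,s)|\,ds+\sup_{x\in M}\int_0^te^{s-t}|v(x,s)|\,ds
\le C\Big(1+\int_0^te^{s-t}\mass(s)\,ds\Big).
\]
\end{lemma}

\begin{proof}
Fix $t$ and put
\[
W=\int_0^te^{s-t}\sumi d_iu_i\,ds,\qquad
Z=\int_0^te^{s-t}\sumj\delta_jv_j\,ds,\qquad
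E=\max_{\Ob}W+\max_MZ .
\]
It suffices to bound $E$. We sum the equations and integrate by parts in $s$. By
\eqref{A3} and non-negativity,
\begin{align*}
-\Delta W&=\int_0^te^{s-t}\Big(\sumi F_i+|u|\Big)ds+e^{-t}|u_0|-|u(t)|\le C(1+E),\\
\pa_\nu W&=\int_0^te^{s-t}\sumi G_i\,ds\le C(1+E),\\
-\Delta_MZ&=\int_0^te^{s-t}\Big(\sumj H_j+|v|\Big)ds+e^{-t}|v_0|-|v(t)|\le C(1+E).
\end{align*}
Thus $W$ and $Z$ are stationary solutions of \eqref{Scalar} with $D=1$ and with
sources at most $C(1+E)$. Apply \eqref{Duhamel} to each of them over a time
interval of length $h\le1$. By \eqref{Gauss} and \eqref{Short},
\[
E\le Ch^{-n/2}\big(\|W\|_{L^1(\Omega)}+\|Z\|_{L^1(M)}\big)+C\sqrt h\,(1+E),
\]
with $C$ independent of $h$ and $t$. Fix $h$ so that $C\sqrt h\le1/2$ and absorb
$E/2$ on the left. The lemma follows, since the two $L^1$-norms are at most
$C\int_0^te^{s-t}\mass(s)\,ds$.
\end{proof}

\subsection{Morrey estimates}

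For a source $\sigma\ge0$ on $[0,T]$, define
\[
[\sigma]_X=\sup\ \rho^{-n_X}\int_I\langle\sigma(s),\phi_{x,\rho}\rangle\,ds,
\]
where the supremum is over $x\in\Ob$, $0<\rho\le1$ and intervals $I\subset[0,T]$
of length at most $\rho^2$. This quantity is finite by \eqref{Weight}, and it is
monotone, subadditive and positively homogeneous in $\sigma$. Since $\rho\le1$,
\begin{equation}\label{Compare}
[\sigma]_M\le[\sigma]_{\Ob}.
\end{equation}

\begin{lemma}\label{Lem:scalar}
Let $w\ge0$ solve \eqref{Scalar} on $X\times[0,T]$. Suppose that $\sigma\le B$
with $B\ge3$, and that
$\|w(0)\|_{L^\infty(X)}+\sup_{t\le T}\|w(t)\|_{L^1(X)}\le R$. Then
\[
\sup_{X\times[0,T]}w+[\sigma^-]_X\le C\big(1+R+[\sigma^+]_X\log B\big),
\]
where $C$ depends only on $\Omega$ and $D$.
\end{lemma}

\begin{proof}
To bound $w(x,t)$ for $t>0$, use \eqref{Duhamel} with $t_0=\max\{0,t-1\}$. The
first term is at most $R$ if $t\le1$, and at most $CR$ by \eqref{Gauss} if
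$t>1$. Let $J=\lceil\log_2B\rceil$, and split the second term according to the
size of $t-s$. By \eqref{Short}, the times with $t-s\le4^{-J}$ contribute at
most $CB2^{-J}\le C$. For each $\rho=1,2^{-1},\dots,2^{1-J}$, the times with
$\rho^2/4\le t-s\le\rho^2$ contribute at most $C[\sigma^+]_X$, by
\eqref{Kernel}. Hence
\[
\sup w\le C\big(1+R+J\,[\sigma^+]_X\big),\qquad J\le C\log B .
\]

Next, take $\phi=\phi_{x,\rho}$ and an interval $I$ of length at most $\rho^2$
in \eqref{Balance}. By \eqref{Weight}, each term on the right has absolute value
at most $C\rho^{n_X}\sup w$. For the last term, which occurs only when $X=\Ob$,
the powers are $\rho^2\cdot\rho^{-1}\cdot\rho^{n-1}=\rho^n$. Since
$\sigma^-=\sigma^+-\sigma$, we obtain
\[
[\sigma^-]_X\le[\sigma^+]_X+C\sup w .
\]
The two estimates together prove the lemma.
\end{proof}

\begin{lemma}\label{Lem:bounded}
If $\mass$ is bounded on $[0,\Tm)$, then $u$ and $v$ are bounded on
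$\Ob\times[0,\Tm)$ and $M\times[0,\Tm)$.
\end{lemma}

\begin{proof}
Constants in this proof may also depend on $\sup\mass$. Fix $0<T<\Tm$. Put
$U=1+|u|$ on $\Ob$, $V=1+|u|+|v|$ on $M$, and
\[
N=1+\sup_{\Ob\times[0,T]}U+\sup_{M\times[0,T]}V\ \ge3 .
\]
List the components as $(w_1,\dots,w_{m_1+m_2})=(u,v)$. Then $w_k$ solves
\eqref{Scalar} on $X_k$ with source $\sigma_k$, where
\begin{align*}
X_k&=\Ob, & \sigma_k&=(F_k,G_k), & \pi_k&=K_1(U^{\rO},V^{r_M})
&&\text{if }k\le m_1,\\
X_k&=M, & \sigma_k&=(0,H_{k-m_1}), & \pi_k&=K_1(0,V^{\mu_M})
&&\text{if }k>m_1 .
\end{align*}
The sources $\pi_k$ majorize the intermediate sums, so that row $k$ of
\eqref{A4} gives
\begin{equation}\label{Triangle}
a_{kk}\,\sigma_k^+\le\pi_k+\sum_{l<k}a_{kl}\,\sigma_l^- .
\end{equation}

We first estimate $\pi_k$. Let $I\subset[0,T]$ have length at most $\rho^2\le1$.
Lemma \ref{Lem:time}, applied at the right endpoint of $I$, gives
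$\int_IU\,ds\le C$ on $\Ob$ and $\int_IV\,ds\le C$ on $M$. Also
$\int_IV\,ds\le\rho^2N$, and the geometric mean of the last two bounds is
$C\rho N^{1/2}$. Therefore, pointwise,
\[
\int_IU^{\rO}ds\le CN^{\rO-1},\qquad
\int_IV^{r_M}ds\le C\rho\,N^{r_M-1/2},\qquad
\int_IV^{\mu_M}ds\le CN^{\mu_M-1}.
\]
Multiply by $\phi_{x,\rho}$, and integrate the first inequality over $\Omega$
and the other two over $M$. By \eqref{Weight}, the results carry the factors
$\rho^n$, $\rho^n$ and $\rho^{n-1}$. Hence, for every $k$,
\begin{equation}\label{Majorant}
[\pi_k]_{X_k}\le CN^\theta,\qquad
\theta=\max\big\{\rO-1,\ r_M-\tfrac12,\ \mu_M-1\big\},
\end{equation}
and $0<\theta<1$ by \eqref{Growth}.

Now put $S_k=\sup_{X_k\times[0,T]}w_k+[\sigma_k^-]_{X_k}$. The volume components
come first, so \eqref{Compare} gives $[\sigma_l^-]_{X_k}\le S_l$ for $l<k$. By
\eqref{Triangle} and \eqref{Majorant},
\[
[\sigma_k^+]_{X_k}\le C\Big(N^\theta+\sum_{l<k}S_l\Big).
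\]
By \eqref{A5} we have $\sigma_k\le B:=3(1+K_2)N^r$, and $\log B\le C\log N$.
Lemma \ref{Lem:scalar} therefore yields
\[
S_k\le C\Big(N^\theta+\sum_{l<k}S_l\Big)\log N .
\]
By induction $S_k\le CN^\theta(\log N)^k$, and consequently
\[
N\le3+2\sum_kS_k\le CN^\theta(\log N)^{m_1+m_2}.
\]
Since $\theta<1$, this bounds $N$ independently of $T$.
\end{proof}

\subsection{The proof of Theorem \ref{Main}: Global existence}

Take $\phi=1$ in \eqref{Balance} and sum over all components. With \eqref{A3},
this gives
\begin{equation}\label{Mass}
\mass'\le L\mass+L\int_M\big(2|u|+|v|\big)+K\big(|\Omega|+2|M|\big).
\end{equation}
Suppose that $\Tm<\infty$. Integrate \eqref{Mass} over $(0,t)$. Since
$e^{s-t}\ge e^{-\Tm}$ there, Lemma \ref{Lem:time} controls the integral over
$M$, and
\[
\mass(t)\le Ce^{\Tm}\Big(1+\int_0^t\mass(s)\,ds\Big)\qquad(0<t<\Tm).
\]
By Gronwall's inequality, $\mass$ is bounded on $[0,\Tm)$. By Lemma
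\ref{Lem:bounded}, so is the solution, contrary to Theorem \ref{Local}. Hence
$\Tm=\infty$. Uniqueness is part of Theorem \ref{Local}. \qed

\section{Uniform-in-time bounds}\label{Sec:uniform}

Lemma \ref{Lem:bounded} does not require $\Tm$ to be finite, so only the mass
remains to be estimated.

\begin{proof}[The proof of Theorem \ref{Main}: Uniform-in-time bounds]
If $L=K=0$, then \eqref{Mass} gives $\mass'\le0$. If $L<0$, it gives
$\mass'\le L\mass+C$, and so $\mass\le\max\{\mass(0),C/|L|\}$. In both cases
$\mass$ is bounded on $[0,\infty)$, and Lemma \ref{Lem:bounded} completes the
proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B. Augner and D. Bothe, Analysis of bulk-surface
reaction-sorption-diffusion systems with Langmuir-type adsorption,
\emph{J. Math. Pures Appl.} 188 (2024), 215--272.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge
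University Press, 1989.

\bibitem{DA} R. Douaifia and S. Abdelmalek, Global existence and uniform bounds
for reaction-diffusion systems with super-exponential nonlinearities on bounded
domains, arXiv:2612.17022 (2026).

\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, Global classical solutions
to quadratic systems with mass control in arbitrary dimensions,
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 281--307.

\bibitem{HLV} M. A. Herrero, A. A. Lacey and J. J. L. Vel\'azquez, Global
existence for reaction-diffusion systems modelling ignition,
\emph{Arch. Ration. Mech. Anal.} 142 (1998), 219--251.

\bibitem{KK} J. I. Kanel and M. Kirane, Global solutions of reaction-diffusion
systems with a balance law and nonlinearities of exponential growth,
\emph{J. Differential Equations} 165 (2000), 24--41.

\bibitem{LRR} J. La, J.-M. Roquejoffre and L. Ryzhik, A uniform bound for
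solutions to a thermo-diffusive system, arXiv:2304.08922 (2023).

\bibitem{LY} B. Li and C. Yang, Uniform BMO estimate of parabolic equations and
global well-posedness of the thermistor problem, arXiv:1304.3797 (2013).

\bibitem{Mor89} J. Morgan, Global existence for semilinear parabolic systems,
\emph{SIAM J. Math. Anal.} 20 (1989), 1128--1144.

\bibitem{Mor90} J. Morgan, Boundedness and decay results for reaction-diffusion
systems, \emph{SIAM J. Math. Anal.} 21 (1990), 1172--1189.

\bibitem{MT} J. Morgan and B. Q. Tang, Global well-posedness for volume-surface
reaction-diffusion systems, \emph{Commun. Contemp. Math.} 25 (2023);
arXiv:2101.07982.

\bibitem{Pie} M. Pierre, Global existence in reaction-diffusion systems with
control of mass: a survey, \emph{Milan J. Math.} 78 (2010), 417--455.

\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with
dissipation of mass, \emph{SIAM J. Math. Anal.} 28 (1997), 259--269.

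\bibitem{Sal} L. Saloff-Coste, Uniformly elliptic operators on Riemannian
manifolds, \emph{J. Differential Geom.} 36 (1992), 417--450.

\bibitem{SM} V. Sharma and J. Morgan, Global existence of solutions to
reaction-diffusion systems with mass transport type of boundary conditions,
\emph{SIAM J. Math. Anal.} 48 (2016), 4202--4240.

\bibitem{Wang} W. Wang, Uniform bounds for a thermo-diffusive system beyond
exponential growth, arXiv:2609.06741 (2026).

\bibitem{YT} J. Yang and B. Q. Tang, Volume-surface systems with sub-quadratic
intermediate sum on the surface: Global existence and boundedness,
arXiv:2412.11322 (2024).

\bibitem{YZ} X. Yang and Z. Zhou, Lifespan estimates via Neumann heat kernel,
arXiv:1807.00492 (2018).

\end{thebibliography}

\end{document}
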